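\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{Lemma}[THM]{Lemma}
\newtheorem{Cor}[THM]{Corollary}
\newtheorem{Prop}[THM]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SI}{\mathbb{S}_{\infty}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Boundaries of a Cartan-Hadamard surface]{Boundaries of a Cartan-Hadamard surface without lower curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem at infinity (DPI) on a Cartan-Hadamard surface is solvable if and only if every sector is transient, which replaces Neel's sufficient condition by a characterization. We then show that every upper radial curvature bound implying transience also implies that the geometric and Martin boundaries coincide. No lower curvature bound is needed, and the hypothesis is optimal. The proof bounds the probability that Brownian motion hits the tail of a geodesic ray, sharply up to an absolute constant. Finally, we show that without such a curvature bound, every probability measure on the circle occurs as the hitting measure at infinity, and transient Brownian motion need not have a limiting angle.
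\end{abstract}

\maketitle

\section{Introduction}

One can go to infinity in a Cartan-Hadamard manifold along geodesics or along Brownian paths, and a long-standing theme is to decide when the two lead to the same boundary. The usual hypotheses are bounds on the curvature in terms of the distance from a fixed point. Here we determine which upper bounds suffice in dimension two, and what can happen in their absence.

\subsection{Basic definitions}
Throughout, $M$ is a smooth Cartan-Hadamard surface, so it is complete and simply connected with Gauss curvature $K\le 0$. In polar coordinates around a point $p$, the metric is
\[
dr^2+J^2(r,\theta)\,d\theta^2 ,\qquad\text{and}\qquad K=-J_{rr}/J .
\]
Let $\gamma_\theta$ be the ray $r\mapsto(r,\theta)$. The geometric boundary $\SI(M)$ is the circle of these rays. A sequence $(r_i,\theta_i)$ converges to $\hat\theta\in\SI(M)$ in the cone topology when $r_i\to\infty$ and $\theta_i\to\hat\theta$.

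The DPI is \emph{solvable} if every continuous function on $\SI(M)$ has a continuous extension to $M\cup\SI(M)$ that is harmonic on $M$. For transient $M$, let $\partial M$ be the Martin boundary. The two boundaries are \emph{naturally homeomorphic} if the identity of $M$ extends to a homeomorphism from $M\cup\partial M$ to $M\cup\SI(M)$. We write $B_t$ for Brownian motion and $\zeta$ for its lifetime.

Following \cite{Neel}, we say that $M$ satisfies a \emph{transient upper curvature bound} if $K(r,\theta)\le K^*(r)$ everywhere, where $K^*$ is the curvature of a transient, radially symmetric Cartan-Hadamard surface $M^*$ with metric $dr^2+J^*(r)^2d\theta^2$. By Milnor's criterion \cite{Milnor}, transience of $M^*$ means that
\begin{equation}\label{Eqn:s}
s(r)=\int_r^\infty\frac{d\rho}{J^*(\rho)}<\infty .
\end{equation}
Up to a constant factor, $s$ is the Green's function of $M^*$. For example, $M$ satisfies such a bound if, for some $\eps>0$,
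\begin{equation}\label{Eqn:Milnor}
K\le-\frac{1+\eps}{r^2\log r}\quad\text{outside a compact set.}
\end{equation}

\subsection{Previous work in arbitrary dimensions}
Anderson and Schoen \cite{AS} identified the two boundaries under pinched negative curvature. Hsu \cite{Hsu} solved the DPI under matched upper and lower radial bounds that relax the pinching, and Ji \cite{Ji} identified the Martin boundary under more restrictive bounds of the same kind. In dimension three, the lower bound cannot be dropped. Ancona \cite{Ancona} built examples with curvature at most $-1$ on which Brownian motion converges to a single boundary point, or accumulates at every boundary point.

\subsection{Previous work for surfaces}
Hsu and Kendall \cite{HK} solved the DPI on surfaces with $K\le -c/r^2$ outside a compact set, and Neel \cite{NeelDPI} did so under \eqref{Eqn:Milnor}. The closest work to ours is \cite{Neel}. Its main theorem says that the DPI is solvable if
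\begin{equation}\label{Eqn:Neel}
\int_0^{2\pi}\int_1^\infty\frac{dr\,d\theta}{J(r,\theta)}<\infty ,
\end{equation}
and hence under any transient upper curvature bound. That paper also shows that solvability gives a continuous surjection $\partial M\to\SI(M)$. It proves that the boundaries are naturally homeomorphic in two cases:
\begin{itemize}
\item $K$ is bounded below and $K\le-(2+\eps)/r^2$ for large $r$;
\item $-Ce^{\lambda r}\le K\le-1$ for some $\lambda<2$.
\end{itemize}
Identifying the Martin boundary under \eqref{Eqn:Milnor} is posed as a problem in \cite{NeelDPI}. Section 5 of \cite{Neel} leaves open whether lower bounds are needed at all, and Section 4 leaves open whether an arc's worth of rays can all accumulate on an arc of $\partial M$.

\subsection{Summary of results}
By an \emph{arc} $I$ we mean a closed arc of $\bS^1$ with $0<|I|<2\pi$. The associated sector is $S_I=\{r\ge1,\ \theta\in I\}$, and its \emph{sides} are the two rays over the endpoints of $I$. We write
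\[
\cE(f;U)=\int_U|\nabla f|^2\,d(\area)=\int_U\Big(Jf_r^2+\frac{f_\theta^2}{J}\Big)\,dr\,d\theta .
\]
Let $\capa(I)$ be the infimum of $\cE(f;S_I)$ over Lipschitz functions $f$ on $S_I$ that have bounded support and equal $1$ where $r=1$. No condition is imposed on the sides. We call the sector \emph{transient} if $\capa(I)>0$.

\begin{THM}\label{THM:DPI}
For a Cartan-Hadamard surface $M$, the following are equivalent.
\begin{enumerate}
\item The DPI is solvable.
\item Every sector $S_I$ is transient.
\item Every sector $S_I$ carries a locally Lipschitz function $F$, equal to $0$ on one side and to $1$ on the other, with $\cE(F;S_I)<\infty$.
\item For every $I$, with positive probability Brownian motion from $p$ stays in the interior of $S_I$ from some time on.
\item $M$ is transient, and its identity map extends to a continuous map $M\cup\partial M\to M\cup\SI(M)$.
\end{enumerate}
\end{THM}

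Condition \eqref{Eqn:Neel} is the special case of (3) in which $F$ is an affine function of $\theta$. The theorem also gives a weaker explicit condition, namely Doyle's test for transience \cite{Doyle} imposed in each sector.

\begin{Cor}\label{Cor:Doyle}
If the set $\{\theta:\int_1^\infty dr/J(r,\theta)<\infty\}$ meets every arc in a set of positive measure, then the DPI is solvable.
\end{Cor}

Our next result removes the lower curvature bounds from the identification of the Martin boundary and gives the best possible upper bound.

\begin{THM}\label{THM:Martin}
If $M$ satisfies a transient upper curvature bound, then $\partial M$ and $\SI(M)$ are naturally homeomorphic. Moreover, with $s$ as in \eqref{Eqn:s}, for all $\theta$ and all $r>0$,
\begin{equation}\label{Eqn:Hit}
\Prob^p\big(B\text{ hits }\gamma_\theta([r,\infty))\big)\le 20\,s(r).
\end{equation}
\end{THM}

The hypothesis cannot be weakened among radial upper bounds, since a recurrent $M^*$ would itself be a counterexample. On $M^*$, the probability in \eqref{Eqn:Hit} is the harmonic measure of a radial slit in the disk, which equals $\frac2\pi\arcsin\tanh(s/2)\sim s/\pi$. So the estimate has the right order for every $M^*$. We have not tried to optimize the constant.

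In the absence of a transient upper curvature bound, there is no constraint at all on the hitting measure.

\begin{THM}\label{THM:Examples}
\leavevmode
\begin{enumerate}
\item Let $\nu$ be any Borel probability measure on $\bS^1$. There is a transient Cartan-Hadamard surface on which Brownian motion from $p$ converges almost surely in the cone topology, its limit has law $\nu$, and
\[
\int_1^\infty\frac{dr}{J(r,\theta)}=\infty\quad\text{for every $\theta$.}
\]
On this surface the DPI is solvable exactly when $\nu$ has full support. The boundaries are naturally homeomorphic exactly when, in addition, $\nu$ has no atoms.
\item There is a transient Cartan-Hadamard surface on which every ray $\gamma_\theta$ accumulates at every point of $\partial M$, and Brownian motion almost surely accumulates at every point of $\SI(M)$.
\item There is a Cartan-Hadamard surface satisfying \eqref{Eqn:Neel} whose boundaries are not naturally homeomorphic.
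\end{enumerate}
\end{THM}

Part (1) shows that solvability of the DPI does not require $1/J$ to be integrable along even one ray from $p$. Part (2) realizes the behavior left open in \cite[Section 4]{Neel}. Part (3) shows that \eqref{Eqn:Neel} cannot replace the curvature bound in Theorem \ref{THM:Martin}.

\section{Background results}\label{Sect:Background}

We orient $M$ by $(r,\theta)$ and let $D$ be the unit disk. The energy $\cE$ is conformally invariant. The surface $M$ is transient if and only if there is a conformal diffeomorphism $\Phi:M\to D$, which we normalize by $\Phi(p)=0$. Otherwise $M$ is conformally the plane. In the transient case $\Phi$ identifies the Martin compactification with $\overline D$, and $\Phi(B_t)$ is a time change of planar Brownian motion run until it leaves $D$. Under $\Prob^p$ it therefore converges to a uniformly distributed point of $\partial D$.

We use standard facts about conformal maps, for which see \cite{Pom}: Koebe's one-quarter theorem, Carath\'eodory's boundary correspondence, and smoothness up to a smooth boundary. We also need the following estimate.

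\begin{THM}[FitzGerald, Rodin and Warschawski \cite{FRW}; see also \cite{Jenkins}]\label{THM:FRW}
If $E\subset D\setminus\{0\}$ is a continuum of diameter $d$, then planar Brownian motion from $0$ hits $E$ before leaving $D$ with probability at least $\frac1\pi\arcsin(d/2)$. In particular, this probability is at least $d/(2\pi)$.
\end{THM}

Finally, if $K\le K^*$, then $(J_rJ^*-JJ^*_r)_r=(K^*-K)JJ^*\ge0$. Hence
\begin{equation}\label{Eqn:Comparison}
a=J/J^*\quad\text{is nondecreasing in $r$, and $a\ge1$.}
\end{equation}
This is the only way in which the curvature bound will be used.

\section{Solvability of the DPI}

\subsection{A necessary and sufficient condition}
The proof uses the classical length-area method. The implication (1)$\Rightarrow$(5) is essentially contained in \cite[Theorem 3]{Neel}.

\begin{proof}[Proof of Theorem \ref{THM:DPI}]
We prove (1)$\Rightarrow$(4)$\Rightarrow$(2)$\Rightarrow$(5)$\Rightarrow$(1) and (5)$\Rightarrow$(3)$\Rightarrow$(2).

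\emph{(1)$\Rightarrow$(4).} Let $u$ solve the DPI with data $g\ge0$, $g\not\equiv0$, supported in the interior of $I$. Then $u$ is positive, bounded and nonconstant, so $M$ is transient. With positive probability, the bounded martingale $u(B_t)$ has a positive limit. On that event all accumulation points of $B_t$ lie in $\{g>0\}$, which gives (4).

\emph{(4)$\Rightarrow$(2).} Let $v(x)$ be the probability that Brownian motion from $x$ never leaves the interior of $S_I$. This function is harmonic in the interior and tends to $0$ at each point of $\partial S_I$. By (4) and the Markov property, $v\not\equiv0$. For $0<c<\sup v$, the function $w=(v-c)^+$ is nonconstant, locally Lipschitz, subharmonic, at most $1$, and zero near $\partial S_I$. Let $f$ be a competitor for $\capa(I)$. Testing $\Delta w\ge0$ against $f^2w$ gives
\[
\int_{S_I}f^2|\nabla w|^2\le4\int_{S_I}w^2|\nabla f|^2\le4\,\cE(f;S_I).
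\]
Suppose there were competitors with $\cE(f_k;S_I)\to0$. Integration along rays would give $f_k\to1$ in $L^2_{\rm loc}$, and Fatou's lemma would give $\nabla w=0$. This is a contradiction.

\emph{(2)$\Rightarrow$(5).} If $M$ were conformally the plane, logarithmic cutoffs would give $\capa(I)=0$. So $M$ is transient, and it suffices to show that $\theta\circ\Phi^{-1}$ has a limit at each $\xi\in\partial D$. Put $U_\delta=\{|\Phi-\xi|<\delta\}$, and fix $\delta_0\in(0,1)$ with $U_{\delta_0}\subset\{r>1\}$. Since $U_{\delta_0}$ is simply connected, $\theta$ has a real-valued branch there. If there is no limit at $\xi$, then for some $c\in(0,1)$ this branch has oscillation greater than $c$ on every $U_\delta$.

Divide $\bS^1$ into arcs $I_1,\dots,I_m$ of length less than $c/2$. For every $\delta<\delta_0$, the connected set $U_\delta$ contains a path crossing some $S_{I_j}$ from side to side. The function
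\[
f=\min\Big\{1,\ \frac{\log^+(|\Phi-\xi|/\delta)}{\log(\delta_0/\delta)}\Big\}
\]
vanishes on this path, equals $1$ where $r=1$, and has energy at most $2\pi/\log(\delta_0/\delta)$. The component of $S_{I_j}\cap\{f>0\}$ containing the inner arc is bounded, because it misses the path. Setting $f=0$ off this component gives a competitor for $\capa(I_j)$. Thus $\min_j\capa(I_j)\le2\pi/\log(\delta_0/\delta)$. Letting $\delta\to0$ contradicts (2).

\emph{(5)$\Rightarrow$(1).} Let $\Pi:\partial D\to\SI(M)$ be the boundary map. Given continuous data $g$, let $u$ be the Poisson integral of $g\circ\Pi$. If $x_k\to\hat\theta$ in the cone topology, then every accumulation point $\xi$ of $\Phi(x_k)$ has $\Pi(\xi)=\hat\theta$. Hence $u(\Phi(x_k))\to g(\hat\theta)$, and $u\circ\Phi$ solves the DPI.

\emph{(5)$\Rightarrow$(3).} The images under $\Phi$ of the two sides of $S_I$ have disjoint closures in $\overline D$. Take a Lipschitz function on $\overline D$ equal to $0$ on one closure and to $1$ on the other, and compose it with $\Phi$.

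\emph{(3)$\Rightarrow$(2).} For any competitor $f$, Stokes' theorem gives $|\int_{S_I}df\wedge dF|=1$. By the Cauchy-Schwarz inequality, $\cE(f;S_I)\ge1/\cE(F;S_I)$.
\end{proof}

\subsection{An explicit condition and flat rays}

\begin{proof}[Proof of Corollary \ref{Cor:Doyle}]
Along each ray, a competitor satisfies $1\le\int_1^\infty Jf_r^2\,dr\cdot\int_1^\infty dr/J$. Therefore
\[
\capa(I)\ge\int_I\Big(\int_1^\infty\frac{dr}{J(r,\theta)}\Big)^{-1}d\theta>0 .\qedhere
\]
\end{proof}

For example, let $\mu\ge0$ be smooth and vanish exactly on a Cantor set of positive measure in $\bS^1$. Let $\kappa$ be smooth and convex, with $\kappa=0$ on $[0,1]$ and $\kappa(r)\sim r^2$ at infinity. For $J=r+\mu(\theta)\kappa(r)$, the curvature vanishes along a set of rays of positive measure, so \eqref{Eqn:Neel} fails. Corollary \ref{Cor:Doyle} still applies.

\section{Identification of the Martin boundary}

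The argument in \cite{Neel} bounds the gradient of the Green's function along a ray, and this is where lower curvature bounds enter. We use an energy inequality instead.

\subsection{A trace inequality}
For constant $a$, the next lemma is a case of the sharp trace Hardy inequality of Filippas, Moschini and Tertikas \cite{FMT}. We adapt the usual ground state proof to show that monotonicity of $a$ is enough, however rapidly $a$ varies.

\begin{Lemma}\label{Lem:Trace}
Let $\cR=[s_0,1]\times[0,2\pi]$ with $0<s_0<1$, and let $a(s,\theta)>0$ be smooth on $\cR$ with $a_s\le0$. If $u\in C(\cR)\cap W^{1,2}(\cR)$ vanishes on $\{s=s_0\}$ and on $\{\theta=2\pi\}$, then
\[
\int_{\cR}\Big(au_s^2+\frac{u_\theta^2}{a}\Big)\,ds\,d\theta\ \ge\ \frac2\pi\int_{s_0}^1u(s,0)^2\,\frac{ds}{s}.
\]
\end{Lemma}

\begin{proof}
On $\{x>0,\ y\ge0\}$, consider the harmonic function $w=\frac\pi2-\arctan(y/x)$, with values in $(0,\pi/2]$. Put
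\[
P=\frac{w_x}{w}=\frac{\sin2w}{2xw},\qquad Q=\frac{w_y}{w}=-\frac{\sin^2w}{xw}.
\]
Then $P_x+Q_y+P^2+Q^2=0$, $P\ge0$, and $Q(x,0)=-2/(\pi x)$. Also $P_y\ge0$, because $w$ decreases in $y$ and $\sin(2w)/(2w)$ decreases in $w$.

Let $\sigma(s,\theta)=\int_0^\theta a(s,\theta')\,d\theta'$, so that $\sigma_\theta=a$ and $\sigma_s\le0$. From now on, evaluate $P$, $Q$ and their partial derivatives at $(x,y)=(s,\sigma)$. The signs just noted give
\begin{equation}\label{Eqn:Signs}
\partial_s(aP)=a_sP+aP_x+a\sigma_sP_y\le aP_x,\qquad\partial_\theta Q=aQ_y .
\end{equation}
Expanding $a(u_s-Pu)^2+a(u_\theta/a-Qu)^2\ge0$ yields
\[
au_s^2+\frac{u_\theta^2}{a}\ge aP\,(u^2)_s+Q\,(u^2)_\theta-a(P^2+Q^2)u^2 .
\]
Integrate the right side by parts. By \eqref{Eqn:Signs}, the interior terms are at least $-\int a(P_x+Q_y+P^2+Q^2)u^2=0$. The boundary term at $s=1$ is $\int aPu^2\,d\theta\ge0$, and those at $s=s_0$ and $\theta=2\pi$ vanish. The one at $\theta=0$ is the right side of the claimed inequality.
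\end{proof}

\subsection{Hitting the tail of a ray}

\begin{proof}[Proof of Theorem \ref{THM:Martin}]
Since $J\ge J^*$, Corollary \ref{Cor:Doyle} applies, so condition (5) of Theorem \ref{THM:DPI} holds. Use $s=s(r)$ as a coordinate in place of $r$. The metric is conformal to $ds^2+a^2d\theta^2$, where $a\ge1$ and $a_s\le0$ by \eqref{Eqn:Comparison}. Thus the energy is the one in Lemma \ref{Lem:Trace}. The Laplacian of $s$ in this conformal metric is $a_s/a\le0$, so $s$ is superharmonic on $M\setminus\{p\}$.

We prove \eqref{Eqn:Hit} for the ray $\gamma_0$ and a radius $r_1$. We may assume that $s_1=s(r_1)<1$. Fix $R>r_1$ and let
\[
\Omega=\{r<R\}\setminus\gamma_0([r_1,R)).
\]
Let $\omega\in(0,1)$ be the probability that Brownian motion from $p$ exits $\Omega$ through the slit. We will estimate the energy of one function from above in terms of $\omega$ and from below in terms of $s_1$.

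\emph{The slit domain.} Let $\Psi:\Omega\to D$ be conformal with $\Psi(p)=0$. It extends continuously to the boundary, with the two banks of the slit counted separately. After a rotation, the slit corresponds to $\{e^{it}:|t|\le\pi\omega\}$ and the circle $\{r=R\}$ to the complementary arc. The function $-\log|\Psi|-s$ is subharmonic on $\Omega\setminus\{p\}$, bounded near $p$, and negative on the boundary. Hence $|\Psi|\ge e^{-s}$. In particular, $\Psi$ maps $\Omega\cap\{s\le1\}$ into the annulus $A=\{e^{-1}\le|z|<1\}$.

\emph{The upper bound.} Let $b$ be a continuous $2\pi$-periodic function with
\[
b'(t)=\frac{1}{2\pi\omega}\mathbf 1_{\{|t|<\pi\omega\}}-\frac1{2\pi}\quad\text{for }|t|<\pi ,
\]
and let $H$ be its harmonic extension to $D$. The multivalued function $V=H+\frac1{2\pi}\arg z$ increases by $1$ around the origin, and each branch is constant along the complementary arc. For $n\ne0$, the Fourier coefficients of $b$ satisfy $|\hat b(n)|=|\sin(n\pi\omega)|/(2\pi^2n^2\omega)$. Therefore
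\[
\cE(H;D)=2\pi\sum_{n\neq 0}|n||\hat b(n)|^2=\frac1\pi\sum_{n\ge1}\frac1n\Big(\frac{\sin n\pi\omega}{n\pi\omega}\Big)^2\le\frac1\pi\Big(1+\log\frac1\omega+\frac{3}{2\pi^2}\Big),
\]
where we split the sum at $n=1/\omega$. On $A$, the gradients of $H$ and $\arg z$ are orthogonal in $L^2$, and $\frac1{2\pi}\arg z$ has energy $\frac1{2\pi}$. So
\begin{equation}\label{Eqn:Upper}
\cE(V;A)\le\frac1\pi\Big(\log\frac1\omega+\frac53\Big).
\end{equation}

\emph{The lower bound.} Cut the region $\{s(R)\le s\le1\}$ along $\gamma_0$ to obtain the rectangle $\cR=[s(R),1]\times[0,2\pi]$. Subtracting a constant from a branch of $V\circ\Psi$ gives $v\in C(\cR)\cap W^{1,2}(\cR)$ with $v=0$ on $\{s=s(R)\}$. For $s_1<s\le1$, the circle at level $s$ lies in $\Omega$ and winds once around $p$. Hence $v(s,2\pi)-v(s,0)=1$ for these $s$. Let $\bar v$ be $v$ truncated to $[-1,1]$. Then
\[
\bar v(s,0)^2+\bar v(s,2\pi)^2\ge\tfrac12\quad\text{for }s_1<s\le1 .
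\]
Apply Lemma \ref{Lem:Trace} to $u_1=\bar v\cos(\theta/4)$. Apply it also to $u_2=\bar v\sin(\theta/4)$, after the reflection $\theta\mapsto2\pi-\theta$. Adding the results gives
\[
\frac1\pi\log\frac1{s_1}\le\cE(u_1;\cR)+\cE(u_2;\cR)=\cE(\bar v;\cR)+\frac1{16}\int_{\cR}\frac{\bar v^2}{a}\,ds\,d\theta\le\cE(V;A)+\frac\pi8 .
\]
Together with \eqref{Eqn:Upper}, this yields $\omega\le e^{5/3+\pi^2/8}s_1<20s_1$. Letting $R\to\infty$ proves \eqref{Eqn:Hit}.

\emph{The homeomorphism.} Apply Theorem \ref{THM:FRW} to the compact arcs $\Phi(\gamma_\theta([r,R]))$ and let $R\to\infty$. By \eqref{Eqn:Hit},
\[
\diam\Phi\big(\gamma_\theta([r,\infty))\big)\le40\pi\,s(r)\quad\text{for all }\theta .
\]
Thus $\Phi(r,\theta)$ converges as $r\to\infty$, uniformly in $\theta$, and $\Phi$ extends continuously to $M\cup\SI(M)$. By condition (5) of Theorem \ref{THM:DPI}, $\Phi^{-1}$ extends continuously to $\overline D$. The two extensions are inverse to each other on dense sets, hence everywhere.
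\end{proof}

\section{The two boundaries without a curvature bound}

We construct the surfaces of Theorem \ref{THM:Examples} one annulus at a time. On each annulus we find a function of very small energy that passes from one angular distribution to another. We then show that the argument of the uniformizing map must follow this function.

\subsection{Transitions of small energy}
Call a smooth function $J$ on $[0,\infty)\times\bS^1$ \emph{admissible} if it is convex in $r$, equals $r$ for $r\le1$, and satisfies $J\le Cr$ for some $C$. An admissible function defines a Cartan-Hadamard surface. So does the limit of a sequence of admissible functions that is eventually constant on each bounded set.

Let $\cF$ be the class of nondecreasing Lipschitz functions $f:\bR\to\bR$ with $f(\theta+2\pi)=f(\theta)+1$. For $f,g\in\cF$, a \emph{transition from $f$ to $g$ over $[R,R']$} is a Lipschitz function $F$ on $[R,R']\times\bR$ such that
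\[
F(r,\cdot)\in\cF,\quad F(R,\cdot)=f,\quad F(R',\cdot)=g,\quad\min(f,g)\le F\le\max(f,g).
\]
Its gradient, and hence its energy, is well defined on the annulus $\{R\le r\le R'\}$.

The second step of the next proof moves mass one small piece at a time. This is the mechanism behind the vanishing of $L^2$ geodesic distance on diffeomorphism groups in the work of Michor and Mumford \cite{MM}.

\begin{Lemma}\label{Lem:Move}
Let $J$ be admissible, $R\ge1$, $f,g\in\cF$, $\lambda\in\{0,1\}$ and $\eps>0$. There are $R'\ge R+1$, an admissible $\tilde J$ equal to $J$ for $r\le R$, and a transition $F$ from $f$ to $g$ over $[R,R']$ such that
\begin{equation}\label{Eqn:Cost}
\int_0^{2\pi}\int_R^{R'}\Big(\tilde JF_r^2+\frac{F_\theta^2+\lambda}{\tilde J}\Big)\,dr\,d\theta\le2\lambda\int_0^{2\pi}|g-f|\,d\theta+\eps .
\end{equation}
If $\lambda=0$ and $g$ is constant on an arc $I$, we can also arrange that $\int_R^{R'}dr/\tilde J\ge1$ for all $\theta\in I$.
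\end{Lemma}

\begin{proof}
We call the left side of \eqref{Eqn:Cost} the cost.

\emph{Step 1: a single move.} Let $h=\max(f',g')+\lambda$. Choose a smooth convex $\kappa$ that vanishes on $[0,R]$, is positive on $(R,\infty)$, and equals $r-2R$ for $r\ge3R$. For a smooth function $\mu>0$ on $\bS^1$ and large $T$, put
\[
\tilde J=J+T\mu(\theta)\kappa(r),\qquad R'=Re^T,\qquad F=f+(g-f)\frac{\log(r/R)}{T}.
\]
Since $\tilde J\le(C+T\mu)r$, we have $\int_R^{R'}\tilde JF_r^2\,dr\le(g-f)^2(\mu+C/T)$. Also
\begin{equation}\label{Eqn:Limit}
\int_R^{R'}\frac{dr}{\tilde J}\longrightarrow\frac1{\mu}\quad\text{as }T\to\infty,\text{ uniformly in }\theta .
\end{equation}
Indeed, the integral over $[R,3R]$ tends to $0$ by dominated convergence, and on $[3R,R']$ we have $T\mu(r-2R)\le\tilde J\le(C+T\mu)r$. As $F_\theta^2+\lambda\le h^2$, the upper limit of the cost as $T\to\infty$ is at most
\[
\int_0^{2\pi}\Big((g-f)^2\mu+\frac{h^2}{\mu}\Big)\,d\theta .
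\]
Take $\mu$ to be a mollification of $(h+\delta)/(|g-f|+\delta)$, with $\delta$ and then the mollification scale small. The cost can then be made smaller than any number exceeding
\begin{equation}\label{Eqn:OneStep}
2\int_0^{2\pi}|g-f|\max(f',g')\,d\theta+2\lambda\int_0^{2\pi}|g-f|\,d\theta .
\end{equation}

\emph{Step 2: subdivision.} We claim that there is a chain $f=f_0,f_1,\dots,f_m=g$ in $\cF$, monotone in the index for each fixed $\theta$, for which
\begin{equation}\label{Eqn:Chain}
\sum_{k=1}^m\int_0^{2\pi}|f_k-f_{k-1}|\max(f_k',f_{k-1}')\,d\theta
\end{equation}
is as small as we like. Chains can be concatenated and reversed. By passing through $\max(f,g)$, we may therefore assume $f\le g$. By inserting convex combinations, we may assume $g\le f+\frac14$.

Let $\psi$ satisfy $\psi(x+1)=\psi(x)+1$, $\psi(0)=0$ and $\psi(\frac12)=\frac34$, and be linear on $[0,\frac12]$ and $[\frac12,1]$. The function $\min(g,\psi\circ f)\in\cF$ lies between $f$ and $g$. It agrees with $f$ where $f=0$ and with $g$ where $f=\frac12$. Passing through this function, we reduce to the case that $f\le g$ and $f(\theta_0)=g(\theta_0)=c$ for some $\theta_0$.

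In this case, put $c_k=c+k/m$ and define
\[
f_k=\max\big(f,\min(g,c_k)\big)\quad\text{on }[\theta_0,\theta_0+2\pi].
\]
These functions extend to elements of $\cF$, with $f_0=f$ and $f_m=g$. Wherever $f_k\ne f_{k-1}$, both values lie in $[c_{k-1},c_k]$. On that set their difference is at most $1/m$, and by monotonicity each derivative has integral at most $1/m$. So \eqref{Eqn:Chain} is at most $2/m$, which proves the claim.

Now apply Step 1 to the links of the chain on successive annuli. Since $\sum_k|f_k-f_{k-1}|=|g-f|$, summing \eqref{Eqn:OneStep} gives \eqref{Eqn:Cost}.

For the last assertion, append one more move, from $g$ to $g$. Use $\mu=\frac12+L\chi$, where $\chi\ge0$ is smooth and vanishes exactly on $I$. The cost is small when $L$ and then $T$ are large, because $\int(g')^2/\mu\to0$ as $L\to\infty$. On $I$, the limit in \eqref{Eqn:Limit} is $2$.
\end{proof}

\subsection{The effect on the uniformizing map}
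Write $M_R=\{r<R\}$. For a conformal map of $M_R$ onto $D$ sending $p$ to $0$, an \emph{angle function} is a continuous branch $\varphi$ of $\frac1{2\pi}$ times its argument, defined on $(0,R]\times\bR$. The map is smooth up to the boundary, so $\varphi(R,\cdot)\in\cF$. We use the same term for conformal maps of $M$ onto $D$.

\begin{Lemma}\label{Lem:Follow}
Let $R_0<R_1$. For $i=0,1$, let $\Phi_i:M_{R_i}\to D$ be a conformal diffeomorphism with $\Phi_i(p)=0$ and angle function $\varphi_i$. Let $F$ be a transition over $[R_0,R_1]$ that starts from $\varphi_0(R_0,\cdot)$ and has energy at most $\eps\le1/100$. Extend it by $F=\varphi_0$ for $r<R_0$. Then
\[
1\le q:=\frac{|d\Phi_0(p)|}{|d\Phi_1(p)|}\le e^{2\pi\eps},
\]
and the oscillation of $F-\varphi_1$ is at most $C_1\eps^{1/3}$, where $C_1$ is an absolute constant.
\end{Lemma}

\begin{proof}
The Schwarz lemma gives $q\ge1$. The function $w=F-\varphi_1$ is single-valued and Lipschitz on $\overline{M_{R_1}}$. On $M_{R_0}$ it is a branch of $\frac1{2\pi}\arg(\Phi_0/\Phi_1)$, so it is harmonic there, including at $p$.

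Use the coordinate $z=\Phi_1$, and let $A_\eta=\{\eta<|z|<1\}$. The gradients of $w$ and $\varphi_1$ are orthogonal in $L^2(A_\eta)$, so
\[
\cE(F;A_\eta)=\cE(w;A_\eta)+\frac1{2\pi}\log\frac1\eta .
\]
As $\eta\to0$, the part of $A_\eta$ inside $M_{R_0}$ contributes $\frac1{2\pi}\log\frac1{q\eta}+o(1)$ to the left side. The rest contributes at most $\eps$. Hence
\[
\cE(w;D)+\frac1{2\pi}\log q\le\eps .
\]
This proves the bound on $q$, and also $\cE(w;D)\le\eps$. By Koebe's theorem, $\Phi_1(M_{R_0})$ contains $\{|z|<1/5\}$. Since $w$ is harmonic there, $|w-w(0)|\le C_0\eps^{1/2}$ on $\{|z|\le1/10\}$ for an absolute constant $C_0$.

Suppose that $w(x)-w(0)=3\delta$ at a point $x$ with $R_0\le r(x)\le R_1$, and that $\delta>C_0\eps^{1/2}$. Follow the circle $\{r=r(x)\}$ in the direction of increasing $\theta$, until $\varphi_1$ first reaches $\varphi_1(x)+\min(\delta,1)$. Since $F$ does not decrease along this path, $w-w(0)\ge2\delta$ on it. The path lies in $\{|z|\ge1/5\}$, and it meets the radii of $D$ in a set of directions of measure at least $2\pi\min(\delta,1)$. On each of these radii, $w$ changes by at least $\delta$ between $|z|=1/10$ and the path. By the Cauchy-Schwarz inequality,
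\[
\eps\ge\cE(w;D)\ge\frac{2\pi\min(\delta,1)\,\delta^2}{\log10},
\]
so $\delta\le\eps^{1/3}$. Following the circle in the opposite direction bounds $w-w(0)$ from below in the same way. The maximum principle extends both bounds to $M_{R_0}$.
\end{proof}

\begin{Prop}\label{Prop:Steer}
For any sequence $g_1,g_2,\dots$ in $\cF$, there are a transient Cartan-Hadamard surface, radii $R_n\uparrow\infty$, and an angle function $\varphi$ of a uniformizing map $\Phi$ such that, for $n\ge1$ and $R_n\le r\le R_{n+1}$,
\begin{equation}\label{Eqn:Steer}
\min(g_n,g_{n+1})-C_12^{-n}\le\varphi(r,\cdot)\le\max(g_n,g_{n+1})+C_12^{-n}.
\end{equation}
If each $g_n$ is constant on an arc $I_n$, we can also arrange that $\int_{R_{n-1}}^{R_n}dr/J\ge1$ on $I_n$.
\end{Prop}

\begin{proof}
Start with $J=r$, $R_0=1$ and $\Phi_0=re^{i\theta}$. Suppose we have an admissible $J$, a radius $R_n$, and a conformal map $\Phi_n:M_{R_n}\to D$ with angle function $\varphi_n$. Apply Lemma \ref{Lem:Move} with $\lambda=0$ and $\eps_n=8^{-n-3}$, from $\varphi_n(R_n,\cdot)$ to $g_{n+1}$. Include its last assertion if the arcs $I_n$ are given. This produces a radius $R_{n+1}$ and a transition $F_n$, and it leaves the metric on $M_{R_n}$ unchanged. Choose $\Phi_{n+1}$ and its angle function so that $\varphi_{n+1}(R_{n+1},0)=g_{n+1}(0)$. Extend $F_n$ by $\varphi_n$. Lemma \ref{Lem:Follow} then gives
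\begin{equation}\label{Eqn:Step}
|F_n-\varphi_{n+1}|\le C_12^{-n-3}\quad\text{on }\overline{M_{R_{n+1}}}.
\end{equation}

Let $M$ be the limiting surface. On $M_{R_n}$, there is a holomorphic branch of $\log(\Phi_{n+1}/\Phi_n)$ whose imaginary part is $2\pi(\varphi_{n+1}-\varphi_n)=O(2^{-n})$. Its real part at $p$ lies in $[-2\pi\eps_n,0]$. Hence $\Phi_n$ converges locally uniformly to a holomorphic map $\Phi:M\to D$ with $d\Phi(p)\ne0$, and $\varphi_n$ converges to a branch $\varphi$ of $\frac1{2\pi}\arg\Phi$.

In particular, $M$ is transient. Let $\Phi_M$ be a uniformizing map with $\Phi_M(p)=0$. The Schwarz lemma gives $|d\Phi(p)|\le|d\Phi_M(p)|\le|d\Phi_n(p)|$ for every $n$. So $|d\Phi(p)|=|d\Phi_M(p)|$, and $\Phi$ is a rotation of $\Phi_M$.

Summing \eqref{Eqn:Step} shows that $|F_n-\varphi|\le C_12^{-n-2}$ on $\overline{M_{R_{n+1}}}$. For $R_n\le r\le R_{n+1}$, the function $F_n$ lies between $\varphi_n(R_n,\cdot)$ and $g_{n+1}$. Finally, $|\varphi_n(R_n,\cdot)-g_n|\le C_12^{-n-2}$ by \eqref{Eqn:Step} with index $n-1$. These facts give \eqref{Eqn:Steer}.
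\end{proof}

\subsection{The examples}
On a transient surface, let $(r_t,\theta_t)$ be the coordinates of Brownian motion from $p$. We lift $\theta_t$ continuously to $\bR$ from the first time that $r_t=1$. By Section \ref{Sect:Background}, $\varphi(r_t,\theta_t)$ converges almost surely to a real random variable $U$ that is uniform modulo $1$.

\begin{proof}[Proof of Theorem \ref{THM:Examples}]
(1) Let $N:\bR\to\bR$ be a distribution function of the periodic lift of $\nu$, so that $N(\theta+2\pi)=N(\theta)+1$. Lay arcs $I_n$ of length $1/n$ end to end around the circle. Every $\theta$ lies in infinitely many of them. Choose nondecreasing Lipschitz maps $\psi_n:\bR\to\bR$ that commute with translation by $2\pi$, are constant on $I_n$, and lie within $1/n$ of the identity. Put
\[
g_n(\theta)=n\int_0^{1/n}N(\psi_n(\theta)+t)\,dt .
\]
Then $g_n\in\cF$, it is constant on $I_n$, and $N(\theta-2/n)\le g_n(\theta)\le N(\theta+2/n)$. On the surface given by Proposition \ref{Prop:Steer}, $\int_1^\infty dr/J=\infty$ along every ray. Moreover, for each $\delta>0$ and all large $r$,
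\begin{equation}\label{Eqn:Levy}
N(\theta-\delta)-\delta\le\varphi(r,\theta)\le N(\theta+\delta)+\delta\quad\text{for all }\theta .
\end{equation}
It follows that $\theta_t$ stays bounded, and that each of its accumulation points $\theta$ satisfies $N(\theta-)\le U\le N(\theta+)$. Except for countably many values of $U$, the only such $\theta$ is $\inf\{\theta':N(\theta')\ge U\}$. So $\theta_t$ converges almost surely to this quantile, whose law modulo $2\pi$ is $\nu$.

By condition (4) of Theorem \ref{THM:DPI}, the DPI is solvable exactly when $\nu$ has full support. If the boundaries are naturally homeomorphic, then $\nu$ is a homeomorphic image of the uniform measure, so it has full support and no atoms. Conversely, for such a $\nu$ the function $N$ is a homeomorphism. Then $\varphi(r,\cdot)\to N$ uniformly by \eqref{Eqn:Levy}, and $\Phi$ extends to a homeomorphism of the compactifications.

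(2) Apply Proposition \ref{Prop:Steer} with $g_n(\theta)=n+\theta/(2\pi)$. Then $\varphi(r,\theta)-\theta/(2\pi)\to\infty$ as $r\to\infty$, uniformly in $\theta$. Each curve $\Phi(\gamma_\theta)$ therefore spirals out to $\partial D$ and accumulates at all of its points. Since $\varphi(r_t,\theta_t)$ converges, $\theta_t\to-\infty$ almost surely. So $B_t$ accumulates at every point of $\SI(M)$.

(3) For $n\ge1$, let $g_n\in\cF$ equal $0$ on $[-\pi,-2^{-n}]$, equal $1$ on $[2^{-n},\pi]$, and be linear in between. Start from $J=r$ and $R_1=1$. Apply Lemma \ref{Lem:Move} successively from $g_n$ to $g_{n+1}$, with $\lambda=1$ and $\eps=2^{-n}$, and call the annuli obtained $[R_n,R_{n+1}]$. The right sides of \eqref{Eqn:Cost} are summable. Hence the limiting surface satisfies \eqref{Eqn:Neel}, and in particular it is transient. The transitions join to form a locally Lipschitz function $F$ of finite energy on $\{r\ge1,\ |\theta|<\pi\}$. For $r\ge R_n$, this function is $0$ when $\theta\le-2^{-n}$ and $1$ when $\theta\ge2^{-n}$.

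Suppose that $\Phi$ extended to a homeomorphism of the compactifications, and let $\xi\in\partial D$ correspond to $\hat\theta=0$. For all small $\rho$, the circular arc $D\cap\{|z-\xi|=\rho\}$ would lie in the image of $\{r>1,\ |\theta|<1\}$. Its two endpoints would correspond to values of $\hat\theta$ of opposite signs. So $F\circ\Phi^{-1}$ would take both values $0$ and $1$ on this arc, whose length is at most $\pi\rho$. The energy of $F$ would then be at least $\int_0^{\rho_0}d\rho/(\pi\rho)=\infty$ for some $\rho_0>0$, a contradiction.
\end{proof}

\end{document}
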